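\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\def\p{\partial}
\def\half{\tfrac12}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cP{{\cal P}}
\def\cU{{\cal U}}
\def\cW{{\cal W}}
\def\mS{\mathfrak{S}}
\def\RR{{\mathbb R}}

\begin{document}

\begin{center}
{\Large\bf The Infrared Chiral Algebra of\\[2mm] Supersymmetric Magnetic Branes}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The current, stress tensor, scalar, and supercurrent two-point correlators on a supersymmetric magnetic brane are reduced to a single matrix function, exactly in the momentum along the field. The reduction holds for any number of vector multiplets and any genus of the transverse surface. The low energy current algebras are proven to be unitary, and the R-current of the $\mathcal N=2$ super-Virasoro algebra is identified and shown to have level $c/3$. Every other current of the same chirality is accompanied by a normalizable massless scalar. For the Almuhairi--Polchinski brane, two of the three currents have the chirality of the supercurrent, contrary to an earlier calculation. The massless scalar can raise the correlator of the four-dimensional stress tensor above the Brown--Henneaux value, and an explicit improvement term restores that value.
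\end{abstract}

\section{Introduction}

A magnetic field restricts the low energy excitations of a four-dimensional conformal field theory to move along the field lines. The holographic description of this effect is the magnetic brane, which connects $AdS_5$ in the UV to $AdS_3\times T^2$ in the IR \cite{DK}. Its correlators exhibit Virasoro and current algebras which are absent in the UV \cite{DKS}. Supersymmetric magnetic branes were found in $U(1)^3$ gauged supergravity \cite{Alm,AP,DGP}. They are the genus one members of a larger class of flows to $AdS_3\times\Sigma$, where $\Sigma$ is a Riemann surface \cite{KS,MN,CKS,BB2}.

D'Hoker and Pourhamzeh \cite{DP} computed low energy correlators on the supersymmetric brane by matched expansions. They gave evidence for an $\mathcal N=2$ super-Virasoro algebra of one chirality, and for a Virasoro algebra with two $U(1)$ currents of the other. Unitarity of the currents was checked numerically for ten charge assignments. The identity and the level of the R-current were left open.

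More is known about the IR fixed point itself. Benini and Bobev determined its R-symmetry by $c$-extremization, and related the chirality of its currents to the signature of the anomaly matrix \cite{BB1,BB2}. They also pointed out that flavor currents of the supersymmetric chirality must come in pairs. Karndumri and \'O Colg\'ain recovered the R-symmetry from three-dimensional supergravity \cite{KO}. These results do not determine the correlators at the $AdS_5$ boundary, since a flow may support gapless modes outside its near-horizon region \cite{NS,FLR}.

Here we shall analyze the correlators on the complete flow, with no matched expansions and no numerical input. We allow any Fayet--Iliopoulos gauged supergravity with $n$ vector multiplets, any $\Sigma$ of constant curvature, and any BPS flow whose anomaly matrix $k$ is non-degenerate. The supersymmetric chirality will be labeled $+$. Our results are as follows.
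\begin{enumerate}
\item At every spacelike momentum along the field, the current, stress tensor, scalar, and supercurrent correlators are given by one matrix $k_+(p^2)$.
\item As $p^2\to0$, the current algebras are unitary. The $c$-extremizing R-current is purely chiral, and its level is $c/3$, where $c$ is the Brown--Henneaux central charge.
\item If $k$ has $n_+$ positive eigenvalues, the brane has $n_+-1$ moduli at fixed sources. They produce massless scalars, which supply the partners of the flavor currents.
\item The correlator of the four-dimensional stress tensor has a coefficient $c_T\geq c$. The stress tensor in the multiplet of the chiral R-current contains an improvement term, and its coefficient is exactly $c$.
\end{enumerate}

These results settle the questions about the currents left open in \cite{DP}, and correct two of its conclusions. For the brane studied there, two currents have chirality $+$ and one has chirality $-$, as the anomaly matrix of \cite{BB2} also requires. Furthermore, $c_T$ strictly exceeds $c$ over an explicit range of charges, and $c_T/c$ is unbounded.

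The results are derived in classical supergravity. The supercurrent correlators are obtained from supersymmetry Ward identities. We shall also derive the non-central terms of the super-Virasoro algebra, but this last step requires an assumption on the IR limit, which is stated in Section \ref{sec:ope}. Relations between the fluctuation equations of superpartners, and massless poles on the Coulomb branch, are familiar from flows at fixed dimension \cite{BDFP,BFS}.

\subsection{Organization}

Section \ref{sec:2} reviews the branes in variables which make their superpotential quadratic. Section \ref{sec:3} treats the currents, Section \ref{sec:4} the stress tensor and scalars, and Section \ref{sec:5} the supercurrent. In Section \ref{sec:6} we assemble the IR algebra and specialize to the $U(1)^3$ brane. Open questions are collected in Section \ref{sec:7}. Appendix \ref{sec:A} contains the dimensional reduction and a check on the chirality assignments. Appendix \ref{sec:B} establishes the properties of the radial equation used in the text.

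\section{Supersymmetric magnetic branes}
\label{sec:2}

In this section, we shall fix our conventions and specify the class of backgrounds.

\subsection{Supergravity synopsis}

We use the normalizations of \cite{DP} for the theory of \cite{GST}, with unit gauge coupling, but take the curvature of a sphere to be positive. The bosonic action is
\begin{align}
S=\frac1{8\pi G_5}\int d^5x\,\Big[&\sqrt g\,\Big(\half R_g-\half G_{IJ}\p_MX^I\p^MX^J-\tfrac14G_{IJ}F^I_{MN}F^{JMN}-\cP\Big)\nonumber\\
&+\tfrac1{48}\varepsilon^{MNPQS}C_{IJK}F^I_{MN}F^J_{PQ}A^K_S\Big],
\label{action}
\end{align}
where $I=1,\dots,n+1$ and $\varepsilon^{01234}=1$. The scalars obey $X_IX^I=1$, and
\begin{gather}
X_I=\tfrac16C_{IJK}X^JX^K,\qquad G_{IJ}=\tfrac92X_IX_J-\half C_{IJK}X^K,\nonumber\\
\cP=\tfrac92G^{IJ}V_IV_J-9(V_IX^I)^2 .
\end{gather}
The matrix $G$ is positive definite. The gravitino has unit charge under $\frac32V_IA^I$. The $AdS_5$ vacuum has unit radius and lies at the point $X_0^I$ where $X_I=V_I$. We write $G_0=G(X_0)$, and denote the contraction of an upper with a lower index by a dot. The $U(1)^3$ model has $C_{123}=1$, $V_I=\frac13$, and $X_0^I=1$.

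\subsection{Reduction to three dimensions}

Let $\Sigma$ have constant Gaussian curvature $\kappa$ and area $V_\Sigma$, and set $G_3=G_5/V_\Sigma$. We retain the fields which are invariant under the local isometries of $\Sigma$,
\begin{equation}
ds^2=e^{-4U}ds_3^2+e^{2U}ds_\Sigma^2,\qquad F^I=b^I\,{\rm vol}_\Sigma+da^I,\qquad 3V\cdot b=\kappa .
\label{ansatz}
\end{equation}
All dual operators will accordingly be integrated over $\Sigma$. It will be convenient to define
\begin{equation}
Y^I=e^{-2U}X^I,\qquad N_{IJ}=e^{4U}G_{IJ},\qquad M_{IJ}=C_{IJK}b^K .
\end{equation}
The $Y^I$ are unconstrained, and $N$ is the Hessian of $-\half\ln(C_{IJK}Y^IY^JY^K)$. As shown in Appendix \ref{sec:A}, the metric and the scalars are governed by the Lagrangian $\half R_g-\half\p_\mu Y\cdot N\p^\mu Y-\cU$, with
\begin{equation}
\cU=\half\,\p\cW\cdot N^{-1}\p\cW-\cW^2,\qquad \cW=3V\cdot Y+\tfrac14\,Y\cdot MY .
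\label{W}
\end{equation}
Here $\p\cW=3V+\half MY$ is the gradient with respect to $Y$. For the $U(1)^3$ model, this superpotential was found in \cite{KO}. The Maxwell equations become
\begin{equation}
\p_\mu\big(\sqrt{g_3}\,NF^{\mu\sigma}\big)+\tfrac14\,\varepsilon^{\mu\nu23\sigma}MF_{\mu\nu}=0 .
\label{max3}
\end{equation}

\subsection{The brane solutions}

The backgrounds have $a^I=0$ and
\begin{equation}
ds^2=dr^2+2e^{2W}dx^+dx^-+e^{2U}ds_\Sigma^2,\qquad x^\pm=(\pm x^0+x^1)/\sqrt2,\qquad x^4=r .
\end{equation}
Thus $ds_3^2=d\rho^2+2e^{2\omega}dx^+dx^-$, where $d\rho=e^{2U}dr$ and $\omega=W+2U$. With an overdot for $d/d\rho$, the BPS equations are
\begin{equation}
\dot Y=-N^{-1}\p\cW,\qquad \dot\omega=\cW .
\label{bps}
\end{equation}
We orient $\Sigma$ and $x^1$ so that the Killing spinor obeys $\Gamma^-\epsilon=0$. This is the case $\eta=+1$ of \cite{DP}, in which the supercharges anticommute to $\p_+$.

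By a \emph{brane} we shall mean a smooth solution of (\ref{bps}), with $\det M\neq0$, which has the following asymptotics. As $r\to+\infty$, the functions $U-r$, $W-r$, and $X-X_0$ are $O(re^{-2r})$. As $r\to-\infty$, $Y$ tends to a point $Y_*$ at which $N$ is finite and positive. We take such a solution as given. Exact and numerical examples may be found in \cite{KS,DGP,BB2,DP}.

Along a brane, $\cW$ decreases to zero, and is therefore positive. The IR point satisfies $MY_*=-6V$, and the inverse $AdS_3$ radius in the metric $ds_3^2$ is $\cW(Y_*)=\frac32V\cdot Y_*$. The Brown--Henneaux central charge \cite{BH} is then
\begin{equation}
c=\frac{1}{G_3\,V\cdot Y_*}.
\label{c}
\end{equation}

\subsection{R-symmetries}

The current $R\cdot J=R^IJ_I$ is an R-current if $\frac32V\cdot R=1$, while $\xi\cdot J$ is a flavor current if $V\cdot\xi=0$. We define
\begin{equation}
R_0=\tfrac23X_0,\qquad R_*=\frac{2Y_*}{3V\cdot Y_*},\qquad k=-\frac{M}{8G_3},
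\label{defs}
\end{equation}
and write $k(x,y)=x\cdot ky$. The vector $R_0$ gives the superconformal R-symmetry in four dimensions. We shall see that $k$ is the anomaly matrix. From $MY_*=-6V$ we obtain
\begin{equation}
kR_*=\frac c2\,V,\qquad k(R_*,R_*)=\frac c3 .
\label{kR}
\end{equation}
Hence $R_*$ has no mixed anomaly with any flavor symmetry, which is the condition of $c$-extremization \cite{BB1}. An anomaly is only the difference of two levels, however, so (\ref{kR}) does not yet determine a correlator.

\section{Current-current correlators}
\label{sec:3}

We now express the current correlators in terms of one radial equation, and evaluate their IR limit. All perturbations will be proportional to $e^{ip_+x^++ip_-x^-}$, with $p^2=2p_+p_->0$.

\subsection{Structure of the perturbations}

The reduced action is even in $a^I$, so these fields decouple from the metric and scalars at linear order. We set $a_\rho=0$ and $f=\p_+a_--\p_-a_+$. Since $\varepsilon^{+-23\rho}=1$, the components of (\ref{max3}) are
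\begin{align}
\p_\rho(N\dot a_\pm)\pm\half M\dot a_\pm\mp e^{-2\omega}N\p_\pm f&=0,\nonumber\\
N(\p_+\dot a_-+\p_-\dot a_+)-\half Mf&=0 .
\label{max}
\end{align}
The second line and the definition of $f$ give
\begin{equation}
N\p_\mp\dot a_\pm=\mp\half\big(N\dot f\mp\half Mf\big).
\label{adot}
\end{equation}
Substituting this into the first line, we find for either sign the master equation
\begin{equation}
\p_\rho(N\dot f)=\Big(\tfrac14MN^{-1}M+p^2e^{-2\omega}N\Big)f .
\label{master}
\end{equation}
It is the matrix version of the equation found in \cite{DKS} for a single gauge field.

The sign of $M$ in (\ref{max}) is opposite to that in the reduced Maxwell equations in Section 4.1 of \cite{DP}, although the action and the orientation are the same. This sign decides the chirality of the currents. In Appendix \ref{sec:A2} we confirm that local supersymmetry requires the sign in (\ref{max}).

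\subsection{Extracting the correlators}

A solution of (\ref{master}) will be called \emph{regular} if
\begin{equation}
I_p[f]=\int_{-\infty}^{\rho_1}d\rho\,\Big(\dot f\cdot N\dot f+\tfrac14Mf\cdot N^{-1}Mf+p^2e^{-2\omega}f\cdot Nf\Big)
\label{energy}
\end{equation}
converges for finite $\rho_1$. In exact $AdS_3$, this condition selects the usual Bessel function $K$. Near the $AdS_5$ boundary, every solution behaves as
\begin{equation}
f=f_0+O(re^{-2r}),\qquad N\dot f=p^2r\,G_0f_0+E_0+O(r^2e^{-2r}).
\label{uv}
\end{equation}
In Appendix \ref{sec:B} we prove that for each $p^2\geq0$ there is exactly one regular solution with given $f_0$. The relation $E_0=\Pi(p^2)f_0$ then defines a symmetric matrix, which is continuous at $p^2=0$. We set
\begin{equation}
k_\pm(p^2)=\frac1{8G_3}\Big(\Pi(p^2)\mp\half M\Big),\qquad k_+-k_-=k .
\label{kpm}
\end{equation}

The covariant current $J_\pm$ is the boundary value of $-N\dot a_\pm/(8\pi G_3)$, with the local term linear in $r$ subtracted. Equation (\ref{adot}) therefore gives its response to the source $a^{(0)}_\pm$,
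\begin{equation}
J_\pm=\frac{k_\pm(p^2)}{2\pi}\Big(\frac{p_\pm}{p_\mp}\,a^{(0)}_\mp-a^{(0)}_\pm\Big).
\label{J}
\end{equation}
In particular $\p_-J_++\p_+J_-=kf_0/2\pi$, so that $k$ is the anomaly matrix, normalized to one for a Weyl fermion. For the $U(1)^3$ model, with $G_5=\pi/(2N_c^2)$, it agrees at large $N_c$ with equation (3.15) of \cite{BB2}, whose fluxes are $-b^I$. The IR limit of (\ref{J}) corresponds to the correlators
\begin{equation}
\big\langle J_{I\pm}(x)J_{J\pm}(0)\big\rangle=-\frac{K_{\pm IJ}}{4\pi^2(x^\pm)^2},\qquad K_\pm=k_\pm(0),
\label{JJ}
\end{equation}
while $\langle J_+J_-\rangle$ becomes a contact term.

\subsection{Unitarity of the IR current algebras}

At $p^2=0$, every solution of (\ref{master}) splits as $f=f_++f_-$, where $f_\pm=\half f\mp M^{-1}N\dot f$. Differentiation shows that
\begin{equation}
\dot f_\pm=\mp\cH f_\pm,\qquad \cH=\half N^{-1}M .
\label{first}
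\end{equation}
If $f$ is regular, then $f_\pm$ are square integrable at the horizon. By (\ref{first}) so are their derivatives. Thus $f_\pm$ are separately regular, and they vanish at $\rho=-\infty$.

Let $\cE_\pm$ be the spaces of boundary values of the regular solutions of (\ref{first}). Since a regular solution is determined by an arbitrary boundary value, we have
\begin{equation}
\RR^{n+1}=\cE_+\oplus\cE_- .
\end{equation}
The matrix $M\cH$ is symmetric. Therefore $f_+\cdot Mf_-$ is constant, and equals its horizon value zero. Integrating the derivative of $f_\pm\cdot Mf_\pm$ as well, we obtain
\begin{equation}
k(f_{+0},f_{-0})=0,\qquad
k(f_{\pm0},f_{\pm0})=\pm\frac1{8G_3}\int_{-\infty}^\infty d\rho\;Mf_\pm\cdot N^{-1}Mf_\pm .
\label{pos}
\end{equation}
The two spaces are thus $k$-orthogonal, and $k$ is positive definite on $\cE_+$ and negative definite on $\cE_-$. Their dimensions must be the numbers $n_\pm$ of positive and negative eigenvalues of $k$.

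On $\cE_\pm$ we have $\Pi(0)=\mp\half M$. Denoting the components of a vector $x$ in the two spaces by $x_\pm$, we conclude from (\ref{kpm}) that
\begin{equation}
K_+(x,y)=k(x_+,y_+),\qquad K_-(x,y)=-k(x_-,y_-).
\label{levels}
\end{equation}
Both level matrices are finite and non-negative, and their ranks are $n_+$ and $n_-$. This proves unitarity for every brane.

\subsection{Normalization of the R-current}

The background itself provides one solution of (\ref{first}). Since $\p\cW=\half M(Y-Y_*)$, the BPS equation (\ref{bps}) may be written as
\begin{equation}
\p_\rho(Y_*-Y)=-\cH\,(Y_*-Y).
\label{key}
\end{equation}
The function $Y_*-Y$ is regular, because its value of $I_0$ is $2\int\dot Y\cdot N\dot Y=2\cW(Y_*)-2\cW(Y(\rho_1))$. At the $AdS_5$ boundary $Y$ vanishes, so its boundary value is $Y_*$. It follows that $R_*\in\cE_+$. Combining (\ref{levels}) with (\ref{kR}), we find
\begin{equation}
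K_-R_*=0,\qquad K_+R_*=\frac c2\,V,\qquad K_+(R_*,R_*)=\frac c3 .
\label{Rlevel}
\end{equation}
The current $R_*\cdot J$ is therefore purely chiral in the IR, it is orthogonal to all flavor currents, and its level is $c/3$.

\subsection{Moduli of the brane}
\label{sec:mod}

The other elements of $\cE_+$ also come from the background. In terms of
\begin{equation}
u=-2N\,\delta Y,
\label{u}
\end{equation}
the linearization of the first equation of (\ref{bps}) is $\dot u=-\half MN^{-1}u$. Here we used that $N$ is a Hessian, so that $\delta(N\dot Y)=\p_\rho(N\delta Y)$. Upon setting $u=Mf_+$, this is precisely equation (\ref{first}) for $f_+$.

These deformations integrate to exact solutions. At $Y_*$ the flow has Jacobian $-\cH$, which has $n_+$ positive and $n_-$ negative eigenvalues. Its unstable manifold thus has dimension $n_+$. At the other end, we use $r$ as the flow parameter and $(X,e^{-2U})$ as variables. By (\ref{bps5}) the point $(X_0,0)$ is a sink, with all eigenvalues equal to $-2$. Hence all nearby trajectories in the unstable manifold also reach $AdS_5$. After removing radial translations, we obtain a family of branes with $n_+-1$ parameters.

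For any flavor vector $\xi$, equation (\ref{P}) gives
\begin{equation}
3e^{2U}\xi^IX_I=r\,\xi\cdot MX_0+{\rm constant}+o(1).
\end{equation}
The term linear in $r$ is the source of a scalar operator of dimension two, and is fixed by the flux. The constant is its expectation value, whose variation is $\xi\cdot Mf_{+0}$. This vanishes for all $\xi$ only when $f_{+0}\propto Y_*$, which is the radial translation. The $n_+-1$ parameters therefore label distinct vacua with the same sources. Integration constants were interpreted in this way in \cite{MN}, and an explicit family with $\det M=0$ was given in \cite{AKR}.

\section{Stress tensor and scalar correlators}
\label{sec:4}

In this section, we shall show that the coupled perturbations of the metric and the scalars also reduce to (\ref{master}). Indices $m,n$ take the values $\pm$, and $\Box=2\p_+\p_-=-p^2$.

\subsection{Structure of the perturbations}

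We perturb $ds_3^2$ by $e^{2\omega}h_{mn}dx^mdx^n$. The $\pm\pm$ Einstein equations, and the curl of the $\rho m$ equations, give
\begin{equation}
\p_\rho(e^{2\omega}\dot h_{\pm\pm})=0,\qquad p_-^2\dot h_{++}=p_+^2\dot h_{--} .
\end{equation}
Their general solution is generated by the residual coordinate transformations $\delta\rho=\lambda(x)$ and $\delta x^m=\lambda^m(x)+\p^m\lambda\int_\rho^\infty e^{-2\omega}d\rho$. We may thus set $h_{\pm\pm}=0$, and write $h_{mn}=2\zeta\eta_{mn}$.

The failure of the perturbed scalars to obey the BPS equation will be measured by
\begin{equation}
\theta=\dot Y+N^{-1}\p\cW=e^{-2\omega}f,
\label{theta}
\end{equation}
which is of first order. The use of the letter $f$ anticipates the result.

\subsection{Reduction to the master equation}

The $\rho m$ Einstein equation reads
\begin{equation}
\dot\zeta=-\dot Y\cdot N\delta Y=\p\cW\cdot\delta Y .
\label{mom}
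\end{equation}
Thus the perturbed warp factor still obeys $\dot\omega+\dot\zeta=\cW$. To first order, the $\rho\rho$ equation is $(\dot\omega+\dot\zeta)^2+e^{-2\omega}\Box\zeta=\half\dot Y\cdot N\dot Y-\cU$. By (\ref{W}), it reduces to
\begin{equation}
p^2\zeta=\p\cW\cdot f .
\label{ham}
\end{equation}

Let $\nabla$ be the Levi-Civita connection of $N$, and $D_\rho$ the associated derivative along the flow. The scalar equation is $D_\rho\dot Y+2\cW\dot Y+e^{-2\omega}\Box\,\delta Y=N^{-1}\p\cU$. Substituting (\ref{theta}) and (\ref{W}), we find
\begin{equation}
D_\rho\theta^I-(\nabla^I\nabla_J\cW)\,\theta^J+2\cW\theta^I=p^2e^{-2\omega}\delta Y^I .
\end{equation}
As $N$ is a Hessian, its Christoffel symbols $\Gamma_{IJK}=\half\p_IN_{JK}$ are totally symmetric. Hence $\nabla_I\nabla_J\cW=\half M_{IJ}+\Gamma_{IJK}\dot Y^K$, and the connection terms cancel. In terms of the variable $u$ of (\ref{u}), the scalar equation and the definition (\ref{theta}) become, respectively,
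\begin{equation}
N\dot f-\half Mf=-\half p^2u,\qquad \dot u+\half MN^{-1}u=-2e^{-2\omega}Nf .
\label{sys}
\end{equation}
Eliminating $u$ gives exactly the master equation (\ref{master}).

Conversely, any solution $f$ of (\ref{master}) defines $u$ by the first equation of (\ref{sys}), and $\zeta$ by (\ref{ham}). Equation (\ref{mom}) then holds, since $\p_\rho(\p\cW\cdot f)=p^2\,\p\cW\cdot\delta Y$. The $+-$ Einstein equation follows from the Bianchi identity, because $\dot\omega\neq0$. We again select the regular solution, for which the perturbations decay at the horizon.

\subsection{Holographic asymptotics}

From (\ref{uv}), (\ref{kpm}), and (\ref{sys}), we have
\begin{equation}
u=-2r\,G_0f_0+u_0+O(r^2e^{-2r}),\qquad u_0=-\frac{16G_3}{p^2}\,k_+(p^2)f_0 .
\label{u0}
\end{equation}
The five-dimensional fields are recovered from $\delta U=\frac16Y\cdot u$ and $\delta X=e^{2U}\delta Y+2X\delta U$. The boundary metric on $\Sigma$ is unchanged, while that on the $01$-plane becomes $(1+2\zeta_0)\eta_{mn}$, with $p^2\zeta_0=3V\cdot f_0$. The scalar source is the coefficient of $re^{-2r}$ in $\delta X$, and equals $D=f_0-(V\cdot f_0)X_0$. The $n+1$ components of $f_0$ are thus equivalent to the sources,
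\begin{equation}
f_0=D+\half p^2\zeta_0R_0,\qquad V\cdot D=0 .
\label{sources}
\end{equation}

The coefficients of the boundary expansion are linear in $\zeta_0$, $D$, and $u_0$, and polynomial in the momenta. Up to local terms, we may therefore evaluate expectation values by keeping only $u_0$. We define
\begin{equation}
O=-\frac{u_0}{32\pi G_3}=\frac{k_+(p^2)}{2\pi p^2}\,f_0 .
\label{O}
\end{equation}
For a flavor vector, $\xi\cdot O=\xi\cdot G_0\,\delta X^{(2)}/(16\pi G_3)$, where $\delta X^{(2)}$ is the coefficient of $e^{-2r}$ in $\delta X$. This is the expectation value of a scalar operator of dimension two, which couples to its source through $2D\cdot O$.

The stress tensor is given by $4\pi G_3T_{mn}=g^{(4)}_{mn}+{\rm local}$, where $g^{(4)}_{mn}$ is the coefficient of $e^{-2r}$ in the five-dimensional metric in Fefferman--Graham gauge \cite{dHSS}. Our metric contains the term $(1-4\delta U)dr^2$, with $\delta U\simeq\gamma e^{-2r}$ and $\gamma=\frac16X_0\cdot u_0$. It is brought to that gauge by
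\begin{equation}
\tilde r=r+\gamma e^{-2r},\qquad \tilde x^m=x^m+\tfrac14e^{-4r}\p^m\gamma,
\end{equation}
which produces $g^{(4)}_{\pm\pm}=-\half\p_\pm^2\gamma$. Thus $T_{\pm\pm}=\p_\pm^2\,R_0\cdot O$, and conservation fixes $T_{+-}$.

For any R-symmetry $R$, we now introduce the improved stress tensor
\begin{equation}
T^R_{mn}=T_{mn}+(\p_m\p_n-\eta_{mn}\Box)\,(R-R_0)\cdot O .
\label{TR}
\end{equation}
It is a local operator, because $R-R_0$ is a flavor vector. Its expectation value is $(\p_m\p_n-\eta_{mn}\Box)R\cdot O$. By (\ref{sources}), the perturbation which couples $\zeta_0$ to the trace of $T^R$ has $f_0=\half p^2\zeta_0R$. The response is then
\begin{equation}
T^R_{\pm\pm}=\frac{3k_+(R,R)}{12\pi}\,\p_\pm^2\zeta_0+{\rm local},
\label{TT}
\end{equation}
where $k_+=k_+(p^2)$. Equations (\ref{J}), (\ref{O}), and (\ref{TT}) hold for all $p^2>0$.

\subsection{IR correlators}

In a two-dimensional CFT, the coefficient of $\p_\pm^2\zeta_0/12\pi$ is the central charge. The IR limit of (\ref{TT}) thus gives
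\begin{equation}
\big\langle T^R_{\pm\pm}(x)T^R_{\pm\pm}(0)\big\rangle=\frac{c(R)}{8\pi^2(x^\pm)^4},\qquad
c(R)=c+3K_+(R-R_*,R-R_*),
\label{cR}
\end{equation}
where we have used (\ref{Rlevel}) to expand $c(R)=3K_+(R,R)$. In particular,
\begin{equation}
c(R_*)=c,\qquad c_T\equiv c(R_0)\geq c,
\end{equation}
with equality if and only if $R_0-R_*\in\cE_-$.

The excess is caused by the pole at $p^2=0$ in (\ref{O}). On flavor vectors, its residue is non-negative and has rank $n_+-1$. It describes one massless scalar for each modulus of Section \ref{sec:mod}. The mixing of the metric with $U$ and $X^I$ was omitted in \cite{DP}. By (\ref{sources}) this mixing is of order $p^2$, but the pole compensates for that suppression.

\section{Supercurrent correlators}
\label{sec:5}

The fermionic correlators now follow from the unbroken supersymmetry. We shall use the following property of $(0,2)$ theories \cite{DS}. Each R-current belongs to a multiplet with conserved supercurrents and a conserved symmetric stress tensor. Denoting their components of highest spin by $j=2\pi i\,R\cdot J_+$, $\mS^\pm$, and $t$, and writing $\p=\p_+$, the supercharges act as
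\begin{equation}
Q^\pm j=\mp\mS^\pm,\qquad Q^\pm\mS^\mp=2t\pm\p j,\qquad Q^\pm\mS^\pm=0,\qquad Q^\pm t=\half\p\mS^\pm .
\label{susy}
\end{equation}
The superscript is the R-charge, and $t$ is $-2\pi$ times the $++$ component of the stress tensor. For $R=R_0$, these operators descend from the four-dimensional superconformal multiplet. A change of $R$ adds improvement terms built from the flavor current multiplet.

The gauge fields do not mix with the metric or the scalars, so $\langle j\,t\rangle=0$. The expectation values of $Q^+\big(j(x)\mS^-(0)\big)$ and $Q^+\big(t(x)\mS^-(0)\big)$ vanish. At separated points, this gives
\begin{equation}
\langle\mS^+(x)\mS^-(0)\rangle=-\p\,\langle j(x)j(0)\rangle,\qquad
\langle t(x)t(0)\rangle=\tfrac14\p^2\langle j(x)j(0)\rangle .
\label{ward}
\end{equation}
The first relation determines the supercurrent correlator in terms of $k_+(p^2)$. The second reproduces (\ref{TT}), including its normalization, with $t=-2\pi T^R_{++}$. Since (\ref{TT}) was obtained from the Einstein equations, this is an independent check, valid at all momenta.

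Each scalar $\xi\cdot O$ is the lowest component of a flavor current multiplet. Its partners $\chi^\pm=Q^\pm(\xi\cdot O)$ obey $\langle\chi^+\chi^-\rangle=\p\langle\xi\cdot O\;\xi\cdot O\rangle$, by the same argument. For a non-zero flavor vector $\xi\in\cE_+$, the IR limit is the correlator of a free Weyl fermion. Moreover, comparison of (\ref{O}) with (\ref{J}) shows that $2\p_+(\xi\cdot O)$ is a current with the same level as $\xi\cdot J_+$. These two currents and the fermion make up the field content of the $\mathcal N=2$ current multiplet described in \cite{BB2}. The second current of the pair thus comes from the modulus of the brane.

\section{Emergent super-Virasoro symmetry}
\label{sec:6}

We shall now collect the results for the multiplet of $R_*$, and apply them to the brane of \cite{AP,DP}.

\subsection{Central terms}

For $R=R_*$ and $z=x^+$, equations (\ref{JJ}), (\ref{Rlevel}), (\ref{cR}), and (\ref{ward}) give the IR limits
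\begin{equation}
\langle j(z)j(0)\rangle=\frac{c}{3z^2},\qquad
\langle\mS^+(z)\mS^-(0)\rangle=\frac{2c}{3z^3},\qquad
\langle t(z)t(0)\rangle=\frac{c}{2z^4},
\label{central}
\end{equation}
while the correlator of $R_*\cdot J_-$ vanishes. These are all three central terms of the $\mathcal N=2$ super-Virasoro algebra. They are independent of the moduli.

\subsection{The remaining operator products}
\label{sec:ope}

In this subsection only, we make the following assumption. The IR limits of these operators are local fields of a unitary Poincar\'e invariant theory with a unique vacuum. They have the two-point functions just found, and their charges still generate the R-symmetry, supersymmetries, and translations. The full algebra then follows by the method of L\"uscher and Mack \cite{Mack}.

A local field with vanishing two-point function is zero. Thus $R_*\cdot J_-=0$, and conservation gives $\p_-j=0$. By (\ref{susy}), $\mS^\pm$ and $t$ are chiral as well. Lorentz boosts act on chiral fields as dilations. By locality and positivity, the singular part of $a(z)b(0)$ is a finite sum $\sum_{l\geq0}a_{(l)}b/z^{l+1}$ of chiral fields of non-negative weight, and those of weight zero are constants.

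The constants are given by the two-point functions. The simple poles are given by the action of the charges. The double poles then follow from the skew-symmetry relation \cite{Kac},
\begin{equation}
b_{(0)}a=-(-1)^{|a||b|}\Big(a_{(0)}b-\p\,(a_{(1)}b)+\half\p^2(a_{(2)}b)-\cdots\Big).
\end{equation}
For example, $a=\mS^+$ and $b=\mS^-$ give $2t-\p j=2t+\p j-\p(\mS^+_{(1)}\mS^-)$, so that $\mS^+_{(1)}\mS^-=2j$. In the same way, $t_{(1)}j=j$ and $j_{(1)}\mS^\pm=\mS^\pm_{(1)}\mS^\pm=0$. We obtain
\begin{gather}
\mS^+(z)\mS^-(0)\sim\frac{2c}{3z^3}+\frac{2j}{z^2}+\frac{2t+\p j}{z},\qquad \mS^\pm(z)\mS^\pm(0)\sim0,\nonumber\\
j(z)j(0)\sim\frac c{3z^2},\qquad j(z)\mS^\pm(0)\sim\pm\frac{\mS^\pm}z,\qquad t(z)j(0)\sim\frac j{z^2}+\frac{\p j}z .
\end{gather}
Acting once and twice with the supercharges on the last relation gives the standard products $t\,\mS^\pm$ and $t\,t$, and completes the algebra.

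\subsection{The $U(1)^3$ brane on the torus}

Here $\sum_Ib^I=0$, and $V_\Sigma b^I=\eta V_2Bq^I$ in the notation of \cite{DP}. The fixed point is $Y_*^I=2(b^I)^2/(b^1b^2b^3)$, which must be positive. Up to a permutation, we therefore have
\begin{equation}
b=\beta\,(-1,-\alpha,1+\alpha),\qquad \beta>0,\qquad 0<\alpha\leq1 .
\end{equation}
Equations (\ref{c}) and (\ref{defs}) reproduce the values of \cite{BB2},
\begin{equation}
R_*=\frac{\big(1,\alpha^2,(1+\alpha)^2\big)}{1+\alpha+\alpha^2},\qquad
c=\frac{3\beta\,\alpha(1+\alpha)}{4G_3(1+\alpha+\alpha^2)} .
\end{equation}
Since ${\rm tr}\,M=0$ and $\det M=2b^1b^2b^3>0$, we have $n_+=2$ and $n_-=1$. The space $\cE_+$ is spanned by $R_*$ and one flavor vector $\xi$. The space $\cE_-$ is spanned by one vector $\nu$, which is a flavor vector because $k(R_*,\nu)=0$. The resulting operators are listed in Table \ref{tab}.

\begin{table}[htb]
\centering
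\begin{tabular}{|l|c|c|}
\hline
 & chirality $+$ (supersymmetric) & chirality $-$\\
\hline\hline
multiplet of $R_*$ & $T^{R_*}_{++},\quad \mS^\pm,\quad R_*\cdot J_+$ & $T^{R_*}_{--}$\\
multiplet of the modulus & $\xi\cdot J_+,\quad \p_+(\xi\cdot O),\quad \chi^\pm$ & $\p_-(\xi\cdot O)$\\
remaining flavor current & & $\nu\cdot J_-$\\
\hline
\end{tabular}
\caption{Chiral operators found in the IR limit of the $U(1)^3$ brane on the torus.}
\label{tab}
\end{table}

To locate $\nu$, let $\sigma={\rm diag}(1,1,-1)$. As $N$ is diagonal, the matrix $\sigma\cH\sigma$ has zero diagonal and strictly positive off-diagonal entries. The equation $\dot f_-=\cH f_-$ therefore keeps $\sigma f_-$ in the positive octant as $\rho$ increases.

Start a solution in this octant at $\rho=-\Lambda$, normalize it at $\rho=0$, and take a convergent subsequence as $\Lambda\to\infty$. The limit is a non-zero solution for which the components of $\sigma f_-$ are non-negative and non-decreasing for all $\rho$. It is bounded at the horizon, and is hence regular, by the identity $\p_\rho(f_-\cdot Mf_-)=Mf_-\cdot N^{-1}Mf_-$. Any positive component makes the other two strictly increase, so all three are positive at the boundary. Using $V\cdot\nu=0$, we may thus normalize
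\begin{equation}
\nu=(s,\,1-s,\,-1),\qquad 0<s<1 .
\end{equation}
Apart from the fluxes, the IR correlators depend on the brane only through the number $s$,
\begin{equation}
K_-(x,y)=-\frac{k(x,\nu)\,k(\nu,y)}{k(\nu,\nu)},\qquad K_+=k+K_- .
\end{equation}

On the torus $MX_0=-b$, so that $k(R_0,R_0)=0$ and $c_T=3K_-(R_0,R_0)$. This gives
\begin{equation}
c_T=\frac{\beta}{12G_3}\,\frac{\big(1+2\alpha+(1-\alpha)s\big)^2}{1+2\alpha s-(1+\alpha)s^2},
\end{equation}
or equivalently,
\begin{equation}
\frac{c_T}{c}=1+\frac{\big((1+4\alpha+\alpha^2)s+1-2\alpha-2\alpha^2\big)^2}{9\alpha(1+\alpha)\big(1+2\alpha s-(1+\alpha)s^2\big)} .
\label{ratio}
\end{equation}
The brane of \cite{DGP} has $\alpha=1$ and $X^1=X^2$. Symmetry then forces $s=\half$, and (\ref{ratio}) gives $c_T=c$, in agreement with \cite{DP}.

For $\alpha\leq(\sqrt3-1)/2$, on the other hand, the numerator in (\ref{ratio}) cannot vanish. Using $s>0$, and maximizing the denominator over $s$, we find for \emph{every} brane with these charges
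\begin{equation}
\frac{c_T}{c}>1+\frac{(1-2\alpha-2\alpha^2)^2}{9\alpha(1+\alpha+\alpha^2)} .
\end{equation}
Thus $c_T>1.6\,c$ at $\alpha=0.1$, and $c_T>11\,c$ at $\alpha=0.01$. Both values of $\alpha$ are among the solutions constructed in \cite{DP}. For these branes, the four-dimensional stress tensor and supercurrent do not have the Brown--Henneaux normalization, and the improvement term in (\ref{TR}) is required.

\section{Discussion}
\label{sec:7}

The two-point functions of the super-Virasoro generators are fixed by the fluxes alone. The reason is equation (\ref{key}), by which the background solves its own Maxwell perturbation equation. The flavor levels and $c_T$ contain further information about the flow. For the $U(1)^3$ brane on the torus we have reduced this information to one number $s$, which we have bounded but not computed.

Several questions remain. A direct calculation of higher correlators would remove the assumption of Section \ref{sec:ope}. Modes which vary along $\Sigma$, charged matter, and the case $\det M=0$ lie outside our analysis. Finally, a massless scalar in two dimensions has large IR fluctuations once bulk loops are included. The quantities which depend on the modulus should therefore be understood with the classical limit taken before the IR limit. It would be interesting to learn how this scalar behaves at finite $N_c$.

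\appendix

\section{Details of the reduction}
\label{sec:A}

\subsection{BPS equations and potential}

Let $v=V_IX^I$ and $w=b^IX_I$. The definitions of $G$ and $M$ imply
\begin{gather}
(GX)_I=\tfrac32X_I,\qquad dX_I=-\tfrac23(G\,dX)_I,\nonumber\\
(Gb)_I=\tfrac92wX_I-\half(MX)_I,\qquad X\cdot MX=6w .
\label{ids}
\end{gather}
With $\Gamma^{\hat0\hat1\hat2\hat3\hat4}=i$, we impose $\Gamma^{r}\epsilon=\epsilon$ and $\Gamma^{\hat2\hat3}\epsilon=-i\epsilon$, which imply $\Gamma^{\hat+\hat-}\epsilon=-\epsilon$ and $\Gamma^-\epsilon=0$. The BPS equations \cite{CKS,DP} are then
\begin{gather}
W'=v-\half we^{-2U},\qquad U'=v+we^{-2U},\nonumber\\
\p_AX\cdot\big(GX'+3V-e^{-2U}Gb\big)=0 .
\label{bps5}
\end{gather}
A prime denotes $d/dr$, and $\p_A$ are derivatives along the scalar manifold. The last bracket must be proportional to $X_I$. Contraction with $X^I$ shows that the coefficient is $3v-\frac32we^{-2U}$. Using (\ref{ids}), we obtain
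\begin{equation}
(3e^{2U}X_I)'=6e^{2U}V_I+(MX)_I .
\label{P}
\end{equation}
Since $d(3e^{2U}X_I)=-2(N\,dY)_I$, this is the first equation of (\ref{bps}). The second follows from $e^{-2U}(W'+2U')=3ve^{-2U}+\frac32we^{-4U}=\cW$.

The reduction (\ref{ansatz}) gives the scalar metric $6\,dU^2+dX\cdot G\,dX=dY\cdot N\,dY$, the gauge kinetic matrix $N$, and the potential
\begin{equation}
\cU=e^{-4U}\big(\cP-\kappa e^{-2U}+\half e^{-4U}\,b\cdot Gb\big).
\end{equation}
From (\ref{ids}) we also have $\half G^{-1}MX=3wX-b$, and therefore
\begin{align}
\half\p\cW\cdot N^{-1}\p\cW=e^{-4U}\Big[&\tfrac92V\cdot G^{-1}V+e^{-2U}(9vw-3V\cdot b)\nonumber\\
&+e^{-4U}\big(\tfrac94w^2+\half b\cdot Gb\big)\Big].
\end{align}
Subtracting $\cW^2$ and using $3V\cdot b=\kappa$ proves (\ref{W}).

\subsection{The sign of the Chern--Simons term}
\label{sec:A2}

Consider a solution of the linearized Maxwell equations of the form $a=a_-(\rho)\,dx^-$, and evaluate the fermion variations on the Killing spinor of the brane. The terms involving $a$ in the gravitino variation are
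\begin{equation}
\delta\psi_M=\Big(\tfrac{3i}2V\cdot a_M+\tfrac i8X_I(da^I)_{NP}\big(\Gamma_M{}^{NP}-4\delta_M^N\Gamma^P\big)\Big)\epsilon .
\end{equation}
As $\Gamma^-\epsilon=0$, the gaugino variation vanishes, and the only non-zero component is
\begin{equation}
\delta\psi_-=\tfrac i2\,h\,\epsilon,\qquad h=3V\cdot a_-+Y\cdot N\dot a_- .
\end{equation}
Local supersymmetry requires this variation to solve the gravitino equation. Because $\epsilon$ is a Killing spinor, that equation reduces to $h'\,\Gamma^{+r-}\epsilon=0$, so $h$ must be constant. From (\ref{bps}),
\begin{equation}
\dot h=Y\cdot\big(\p_\rho(N\dot a_-)-\half M\dot a_-\big).
\end{equation}
This vanishes by (\ref{max}). With the opposite sign of $M$ in the Maxwell equation it would equal $-Y\cdot M\dot a_-$, which is non-zero for generic initial data.

\section{The radial boundary value problem}
\label{sec:B}

On the half-line $\rho\leq\rho_1$, the matrices $N$ and $MN^{-1}M$ are bounded and uniformly positive. Thus $I_p$ is the square of a Hilbert space norm which dominates the $H^1$ norm. Cutting off with functions of bounded derivative shows that the functions which vanish near $-\infty$ are dense.

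For given $f(\rho_1)$, the functional $I_p$ has a unique minimizer, which solves (\ref{master}). By density, we may integrate by parts against any regular solution with no contribution from the horizon. Every regular solution is therefore a minimizer, and
\begin{equation}
I_p[f]=f\cdot N\dot f\,\big|_{\rho_1}=f(\rho_1)\cdot\Pi_1(p^2)f(\rho_1),
\label{ibp}
\end{equation}
where the symmetric matrix $\Pi_1$ maps $f(\rho_1)$ to $N\dot f(\rho_1)$.

Since $I_p\geq I_0$, we have $\Pi_1(p^2)\geq\Pi_1(0)$. For the opposite bound, we use as a trial function the minimizer of $I_0$, cut off near $\rho=-\Lambda$. Letting first $p^2\to0$ and then $\Lambda\to\infty$ shows that $\Pi_1(p^2)\to\Pi_1(0)$.

For $\rho\geq\rho_1$, we define $\hat E=N\dot f-p^2rG_0f$. The master equation becomes
\begin{align}
f'&=e^{-2U}G^{-1}\big(\hat E+p^2rG_0f\big),\nonumber\\
\hat E'&=\Big(\tfrac14e^{-2U}MG^{-1}M+p^2\big(e^{2U-2W}G-G_0\big)\Big)f-p^2rG_0f' .
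\end{align}
After substituting the first line into the second, all coefficients are $O(r^2e^{-2r})$ and polynomial in $p^2$. The path ordered exponential from $\rho_1$ to infinity therefore converges, and is entire in $p^2$. This proves (\ref{uv}).

Finally, suppose that a regular solution has $f_0=0$. By (\ref{uv}), the right side of (\ref{ibp}) tends to zero as $\rho_1\to\infty$, so $f$ vanishes identically. The map from $f(\rho_1)$ to $f_0$ is thus invertible for every $p^2\geq0$. Both this map and the map from $f(\rho_1)$ to $E_0$ are continuous at $p^2=0$, and hence so is $\Pi$. The Wronskian of two regular solutions vanishes because $\Pi_1$ is symmetric. Evaluating it at the boundary shows that $\Pi$ is symmetric.

\end{document}
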